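\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\subword}{\preccurlyeq}
\newcommand{\FOconst}{(A^*,{\subword},(w)_{w\in A^*})}

\title{Existential definability over the subword ordering via finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the finite words over an alphabet $A$, ordered by the scattered subword relation, with a constant for every word. Baumann, Ganardi, Thinniyam, and Zetzsche proved that for $|A|\ge 3$, the existential formulas over this structure define exactly the recursively enumerable relations. They left the case of two letters open.

We give a short proof that works for all $|A|\ge 2$. It reads a word as a finite set of natural numbers, defines the Boolean operations on these sets, and describes a Turing machine computation by finitely many set inclusions. It uses neither transducers nor Diophantine equations.
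\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The subword ordering}
Deleting some letters from a word $v$, not necessarily adjacent ones, leaves a \emph{subword} $u$ of $v$, written $u\subword v$. This ordering is a standard tool in combinatorics on words and in the verification of lossy channel systems~\cite{AJ96}.

\subsection*{First-order logic over subwords}
Without constants, the existential theory of the subword ordering is decidable~\cite{Kus06}, whereas the $\Sigma_2$-theory is not~\cite{KS15}. Unrestricted first-order formulas define all arithmetical relations that respect the automorphisms of the ordering~\cite{KSY10}.

\subsection*{Existential formulas}
Constants make existential formulas far stronger. Halfon, Schnoebelen, and Zetzsche~\cite{HSZ17} defined letter counting and concatenation, provided $|A|\ge 2$. Using Matiyasevich's theorem, they deduced that all recursively enumerable subsets of $a^*$ are existentially definable. Baumann, Ganardi, Thinniyam, and Zetzsche~\cite{BGTZ23} obtained all recursively enumerable relations on $A^*$ for $|A|\ge 3$. Their proof starts from counting and concatenation, and proceeds through Kleene stars of uniform codes, blockwise transductions, rational transductions, and the language $\{a^nb^n\mid n\ge 0\}^*$. It then applies a theorem of Hartmanis and Hopcroft~\cite{HH70} and ends with a reduction to binary projections. The third letter serves as a separator, and whether it is needed is posed as an open problem in~\cite[Section~6]{BGTZ23}. We know of no other proof of their theorem.

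\subsection*{Contribution}
We prove the theorem of~\cite{BGTZ23} in four short lemmas, without any of the intermediate classes of languages and transductions. The argument needs no separator, so it also settles the binary case. From earlier work on subword logic we use only counting and a special case of concatenation. To make the proof complete from first principles, we rederive both in the appendix.

\subsection*{Key ingredients}
We read the word $a^{x_0}ba^{x_1}b\cdots ba^{x_r}$ as the set $\{i\mid x_i>0\}$. An embedding between words with equally many $b$'s has to match the $b$'s in order, a fact used throughout~\cite{HSZ17,BGTZ23}. For us, it gives inclusion of sets. What is missing is a way to keep two sets \emph{apart}. The new observation is that an $n$-element set has no two consecutive elements exactly if $(abb)^n$ embeds into its word followed by $bb$. After splitting sets by residues modulo~$3$, this test yields disjointness, and hence all Boolean operations.

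The rest follows familiar lines. We use a computation tableau as in Cook's theorem~\cite{Coo71}. Checking a whole computation at once by shifts and bitwise operations is an idea known from Jones and Matiyasevich~\cite{JM84}; see also Starchak~\cite{Sta23}. Our last step adapts Step~VI of~\cite{BGTZ23}, which recovers a word from data about pairs of letters.

\section{Main results}

\subsection*{Subword logic}
Let $A$ be a finite alphabet. All formulas are first-order formulas over $\FOconst$. A formula with $k$ free variables \emph{defines} the set of $k$-tuples of words that satisfy it. A \emph{$\Sigma_i$-formula} is a prenex formula with $i$ alternating, possibly empty, blocks of quantifiers, of which the first is existential. The $\Sigma_1$-formulas are called \emph{existential}.

\subsection*{Expressiveness with constants}
For $|A|\ge 3$, the following is the main theorem of~\cite{BGTZ23}.

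\begin{thm}\label{thm:main}
If $|A|\ge 2$, then the existential formulas over $\FOconst$ define exactly the recursively enumerable relations on $A^*$.
\end{thm}

As in~\cite{BGTZ23}, this determines the higher fragments. Let $\Sigma^0_i$ be the $i$-th level of the arithmetical hierarchy.

\begin{cor}\label{cor:levels}
If $|A|\ge 2$ and $i\ge 1$, then the $\Sigma_i$-formulas over $\FOconst$ define exactly the relations on $A^*$ that lie in $\Sigma^0_i$.
\end{cor}

\section{Defining recursively enumerable relations}\label{sec:proof}

An existential formula defines a recursively enumerable relation, since one can search for witnesses. This section proves the converse.

\subsection*{Notation}
From now on, \emph{definable} means definable by an existential formula, and a function is definable if its graph is. Definable relations are closed under $\wedge$, $\vee$, $\exists$, and substitution of definable functions. We write $|w|_a$ for the number of $a$'s in $w$, and $\pi_{a,b}(w)$ for $w$ with all letters other than $a$ and $b$ erased. The languages $a^*$ and $\{a,b\}^*$ are defined by forbidding the other letters as subwords. Intervals $[m,n)$ are taken in $\N=\{0,1,\ldots\}$, and $X+n=\{i+n\mid i\in X\}$.

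\subsection*{Basic relations}
The following is contained in items 8 and 13 of the proof of \cite[Theorem~3.3]{HSZ17}. A proof is also given in Appendix~\ref{app:basic}.

\begin{lem}[Halfon, Schnoebelen, Zetzsche]\label{lem:basic}
For all distinct $a,b\in A$, these relations are definable:
\begin{enumerate}
\item $|u|_a=|v|_a$, for $u,v\in A^*$;
\item $w=uv$, and likewise $w=vu$, for $u\in\{a,b\}^*$ and $v\in a^*$.
\end{enumerate}
\end{lem}

We draw the same routine consequences as~\cite{HSZ17,BGTZ23}. Words that commute are powers of a common word~\cite[Section~1.3]{Lot83}. For fixed $d\ge 1$, the language $(ab^d)^*$ is therefore defined within $\{a,b\}^*$ by $y\,ab^d=ab^d\,y$. Next, $|u|_a=|v|_b$ holds if and only if some $y\in(ab)^*$ has $|y|_a=|u|_a$ and $|y|_b=|v|_b$.

This allows us to use \emph{number variables}: we fix one letter $c$ for good and let $c^n$ stand for $n$. Addition and order of numbers are definable, and so is $|u|_a=n$ for every letter $a$. Hence $b^n$ and $(ab^d)^n$ are definable functions of $n$. Finally, $\pi_{a,b}(w)$ is definable as the only subword of $w$ in $\{a,b\}^*$ with $|w|_a$ letters $a$ and $|w|_b$ letters $b$.

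\subsection*{Step I: Words as sets}
In Steps~I--III, we fix distinct letters $a,b\in A$, and \emph{set} means finite subset of $\N$. Label each $a$ in a word $w$ by the number of $b$'s to its left, and let $S(w)=S_{a,b}(w)$ be the set of labels. Thus
\[ S(a^{x_0}ba^{x_1}b\cdots ba^{x_r})=\{i\mid x_i>0\}. \]
Every set is of this form, and appending $b$'s to a word does not change its set. We call a relation between sets and numbers definable if it becomes definable when each set argument is written as $S(x)$, with $x$ ranging over $\{a,b\}^*$. The closure properties above carry over. A set is \emph{sparse} if it has no two consecutive elements.

\begin{lem}\label{lem:sets}
The following are definable:
\begin{enumerate}
\item $|X|=n$;
\item $X$ is sparse;
\item $X\subseteq Y$, and hence $X=Y$;
\item $Y=X+n$;
\item $Y=\{di\mid 0\le i<n\}$, for each fixed $d\ge 1$.
\end{enumerate}
\end{lem}

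\begin{proof}
Let $X=S(x)$ and $Y=S(y)$. Embedding $(ab^d)^n$ into $xb^d$ amounts to choosing $n$ letters $a$ in $x$ with at least $d$ letters $b$ between any two. So
\[ (ab^d)^n\subword xb^d \iff \text{$X$ has $n$ elements at pairwise distance at least $d$.} \]
Thus (1) is expressed by $(ab)^n\subword xb\wedge(ab)^{n+1}\not\subword xb$, and (2) by $(abb)^{|X|}\subword xbb$.

For (3), let $x'=xb^{|y|_b}$ and $y'=yb^{|x|_b}$, so that $|x'|_b=|y'|_b$. We claim that
\[ X\subseteq Y \iff \exists z\colon~ z\subword x' ~\wedge~ z\subword y' ~\wedge~ |z|_b=|x'|_b ~\wedge~ |S(z)|=|X|. \]
Given such a $z$, both embeddings match up all $b$'s and so preserve labels. Hence $S(z)\subseteq X\cap Y$, and $|S(z)|=|X|$ forces $X\subseteq Y$. Conversely, if $X\subseteq Y$, obtain $z$ from $x'$ by shrinking each nonempty block of $a$'s to a single $a$.

Finally, (4) says $Y=S(b^nx)$, and (5) says $Y=S((ab^d)^n)$.
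\end{proof}

\subsection*{Step II: Boolean operations}
We now turn sparseness into disjointness.

\begin{lem}\label{lem:boolean}
The functions $X\cap Y$, $X\setminus Y$, and $X\cup Y$ are definable.
\end{lem}

\begin{proof}
For $j\in\{0,1,2\}$, the condition $U\subseteq 3\N+j$ is definable, since it says that $U\subseteq\{3i\mid 0\le i<n\}+j$ for some $n$. So the parts $X_j=X\cap(3\N+j)$ are definable from $X$: they are the only sets with $X_j\subseteq X$, $X_j\subseteq 3\N+j$, and $|X_0|+|X_1|+|X_2|=|X|$. Define $Y_j$ likewise.

The set $X_j\cup(Y_j+1)$ avoids the residue $j+2$ modulo $3$. It therefore contains both $i$ and $i+1$ if and only if $i\in X_j\cap Y_j$. As subsets of sparse sets are sparse,
\[ X\cap Y=\emptyset \iff \bigwedge_{j=0}^{2}\exists Z\colon~ Z\text{ is sparse} ~\wedge~ X_j\subseteq Z ~\wedge~ Y_j+1\subseteq Z. \]
Now $U=X\cap Y$ and $V=X\setminus Y$ are the only subsets of $X$ with $U\subseteq Y$, $V\cap Y=\emptyset$, and $|U|+|V|=|X|$. And $X\cup Y$ is the only superset of both $X$ and $Y$ with $|V|+|Y|$ elements.
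\end{proof}

\subsection*{Step III: Computations}
Shifts and Boolean operations suffice to describe a run of a Turing machine.

\begin{lem}\label{lem:re}
Every recursively enumerable relation between sets and numbers is definable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sets}(1), a number can be replaced by any set of that size. So let $R$ be a recursively enumerable relation between $k$ sets. Given $X_1,\ldots,X_k\subseteq[0,\ell)$, write their characteristic sequences on $k$ tracks to obtain a word $x$ of length $\ell$ over $\{0,1\}^k$. Fix a deterministic one-tape Turing machine $M$ that, whatever $\ell$ is, accepts $x$ if and only if $(X_1,\ldots,X_k)\in R$. It starts in state $q_0$ on a blank $\square$ just before the input and never moves left of this cell.

Let $\Gamma$ consist of the tape symbols, the pairs (state, tape symbol) marking the head, and a border symbol $\#$. A pair is \emph{accepting} if its state is. Let $f\colon\Gamma^3\to\Gamma$ be the usual rule that gives the next content of the middle one of three adjacent cells. Halted configurations stay unchanged, and $f(\alpha,\#,\gamma)=\#$, so a head that steps on a border is lost. For $m\ge\ell+2$, define $t_0,t_1,\ldots\in\Gamma$ by
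\begin{align*}
t_0\cdots t_m&=\#\,(q_0,\square)\,x\,\square^{m-\ell-2}\,\#,\\
t_i&=f(t_{i-m-1},t_{i-m},t_{i-m+1})\qquad\text{for $i>m$.}
\end{align*}
This sequence has $\#$ at the multiples of $m$. In between, it lists the successive configurations of $M$ on the first $m-1$ cells, for as long as the head stays there. If the head leaves, no later letter carries a state. Hence $M$ accepts $x$ if and only if, for some $m\ge\ell+2$, some $t_i$ is accepting.

For $\delta\in\Gamma$, put $I_\delta=\{i\le m\mid t_i=\delta\}$. We have $I_\#=\{0,m\}$, $I_{(q_0,\square)}=\{1\}$, and $I_\square=[\ell+2,m)$. For $\delta\in\{0,1\}^k$, the set $I_\delta$ is a Boolean combination of $X_1,\ldots,X_k$ inside $[0,\ell)$, shifted by $2$. All other $I_\delta$ are empty. By Lemmas~\ref{lem:sets} and~\ref{lem:boolean}, each $I_\delta$ is a definable function of $X_1,\ldots,X_k,\ell,m$.

We claim that some $t_i$ is accepting if and only if there are sets $T_\delta$, $\delta\in\Gamma$, such that $|T_\delta|\ge 1$ for some accepting $\delta$ and, for all $\delta\in\Gamma$,
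\begin{equation}\label{eq:tableau}
T_\delta\subseteq I_\delta\cup\bigcup_{f(\alpha,\beta,\gamma)=\delta}\bigl((T_\alpha+m+1)\cap(T_\beta+m)\cap(T_\gamma+m-1)\bigr).
\end{equation}
If $t_n$ is accepting, take $T_\delta=\{i\le n\mid t_i=\delta\}$. Conversely, \eqref{eq:tableau} shows by induction on $i$ that $i\in T_\delta$ implies $t_i=\delta$: either $i\in I_\delta$, or the smaller positions $i-m-1$, $i-m$, $i-m+1$ lie in sets $T_\alpha,T_\beta,T_\gamma$ with $f(\alpha,\beta,\gamma)=\delta$.

Thus $(X_1,\ldots,X_k)\in R$ if and only if there exist $\ell$ with $X_1,\ldots,X_k\subseteq[0,\ell)$, a number $m\ge\ell+2$, and sets $T_\delta$ as in the claim. This is definable by Lemmas~\ref{lem:sets} and~\ref{lem:boolean}.
\end{proof}

\subsection*{Step IV: Back to words}
A single set $S_{a,b}(w)$ forgets much about $w$. Letting $a$ and $b$ vary recovers it.

\begin{lem}\label{lem:injective}
A word $w\in A^*$ is determined by the numbers $|w|_a$ and the sets $S_{a,b}(w)$, where $a,b$ range over distinct letters.
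\end{lem}

\begin{proof}
Distinct words with the same letter counts can be written as $u=pau'$ and $v=pbv'$ with letters $a\ne b$. By symmetry, assume that $\pi_{a,b}(p)$ does not end in $a$. Clearly $|p|_b\in S_{a,b}(u)$. In $v$, however, each $a$ in $p$ is followed by a $b$ in $p$ and so has a label below $|p|_b$, while each $a$ in $v'$ has a label above $|p|_b$. Hence $|p|_b\notin S_{a,b}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $w\in A^*$, let $e(w)$ be the tuple of all numbers
\[ |w|_a\quad(a\in A)\qquad\text{and}\qquad\sum_{i\in S_{a,b}(w)}2^i\quad(a,b\in A,~a\ne b). \]
The map $e$ is computable, and it is injective by Lemma~\ref{lem:injective}. It is also definable: we have $S_{a,b}(w)=S_{a,b}(\pi_{a,b}(w))$, and Lemma~\ref{lem:re}, applied with the letters $a,b$, defines the relation $n=\sum_{i\in X}2^i$. Note that numbers are represented in the same way for all pairs $a,b$.

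If $R\subseteq(A^*)^k$ is recursively enumerable, then so is the relation between numbers
\[ R'=\{(e(w_1),\ldots,e(w_k))\mid(w_1,\ldots,w_k)\in R\}. \]
By Lemma~\ref{lem:re}, $R'$ is definable. Since $e$ is injective, the definable condition $(e(w_1),\ldots,e(w_k))\in R'$ is equivalent to $(w_1,\ldots,w_k)\in R$.
\end{proof}

\section{Further consequences}

The passage to higher fragments is the induction of~\cite[Section~5]{BGTZ23}.

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
Quantifier-free formulas define decidable relations, so $\Sigma_i$-formulas define relations in $\Sigma^0_i$. For the converse, Theorem~\ref{thm:main} is the case $i=1$. A relation in $\Sigma^0_{i+1}$ is a projection of the complement of a relation in $\Sigma^0_i$. If the $\Sigma_i$-formula $\varphi(\bar x,\bar y)$ defines the latter, then $\exists\bar y\,\neg\varphi(\bar x,\bar y)$ defines the former and is equivalent to a $\Sigma_{i+1}$-formula.
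\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} fails over one letter, where every definable language is finite or cofinite~\cite[Section~6]{BGTZ23}. So it holds precisely for the alphabets with at least two letters. Our proof depends on constants and says nothing about the existential fragment without them, for which~\cite{BGTZ23} asks whether an undecidable language can be defined.

\appendix
\section{The basic relations}\label{app:basic}

The following argument condenses the one in~\cite{HSZ17}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Each of the languages $b^*a^*$, $a^*b^*$, $a^*ba^*$, $a^*b$, and $a^*ba^3$ is defined by requiring and forbidding fixed subwords. For example, a word in $\{a,b\}^*$ lies in $a^*ba^3$ if and only if it contains $ba^3$ but neither $bb$ nor $ba^4$. The inequality $|u|_a<|v|_a$ is expressed by $\exists x\in a^*\colon x\subword v\wedge x\not\subword u$.

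(1) For $s\in a^*b$ and $z\in a^*ba^3$, we have $s\not\subword z$ if and only if $|z|_a\le|s|_a+2$. Let $s,z$ range over these two languages. If $|u|_a\ge 2$, then
\begin{align*}
|v|_a=|u|_a&\iff\exists s,z\colon~ s\not\subword z~\wedge~|s|_a<|u|_a<|z|_a~\wedge~|s|_a<|v|_a<|z|_a,\\
|v|_a=|u|_a+1&\iff\exists s,z\colon~ s\not\subword z~\wedge~|s|_a<|u|_a<|v|_a=|z|_a,
\end{align*}
with witnesses $s=a^{n-1}b$ and $z=a^{n-2}ba^3$ for $n=|u|_a$. The cases $|u|_a\le 1$ are expressed with the constants $a$, $aa$, and $aaa$. So equality and successor of letter counts are definable, for every letter.

(2) Here we represent a number $n$ by $a^n$. For $u\in\{a,b\}^*$, let $l(u)$ and $r(u)$ be the lengths of the longest prefix and the longest suffix of $u$ in $a^*$. Then
\[ r(u)=n\iff b^{|u|_b}a^n\subword u~\wedge~b^{|u|_b}a^{n+1}\not\subword u. \]
The two test words are specified within $b^*a^*$ by their letter counts. So $r$ is definable, and symmetrically so is $l$. This gives addition, because $m+n=|z|_a$ for the word $z\in a^*ba^*$ with $l(z)=m$ and $r(z)=n$. Finally, for $u,w\in\{a,b\}^*$,
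\[ w=ua^n\iff u\subword w~\wedge~|w|_b=|u|_b~\wedge~|w|_a=|u|_a+n~\wedge~r(w)=r(u)+n. \]
Indeed, the first three conditions say that $w$ arises from $u$ by inserting $n$ letters $a$, and the fourth says that all of them go into the last block. The relation $w=a^nu$ is symmetric.
\end{proof}

\end{document}
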